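\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Mp}{\mathbb M_+}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathsf F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\title{Splitting methods for the energy criterion of stability\\ in nonlinear elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the energy criterion of elastic stability, and its converse, for nonlinear elastodynamics. Motions may contain shocks and oscillations, and the polyconvex stored energy blows up under total compression. Consider an equilibrium with bounded strain that satisfies a G\aa rding inequality. On Lipschitz domains with mixed boundary conditions, it is Lyapunov stable if the second variation is positive. It is unstable, with the growth rate of the linear theory, if the second variation takes a negative value. In the degenerate case, on smooth domains, a splitting inequality gives Koiter's test by terms of higher order. There, for an analytic stored energy, no damping and a kernel of dimension at most one, stability is equivalent to strict local minimality.
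\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Lagrange and Dirichlet, a system with finitely many degrees of freedom is stable at a strict local minimum of its potential energy. Partial converses go back to Lyapunov and Chetaev \cite{Ch}; see \cite{KP,Pa} for degenerate equilibria. Elastic structures are designed by the same rule. An equilibrium is declared stable if the second variation of the energy is positive, and unstable if it takes a negative value. In the remaining case one follows Koiter \cite{Ko1} and inspects terms of higher order. Whether this \emph{energy criterion} describes the motions of a three-dimensional body is an old question; see \cite{KW,Ko2} and \cite[Chapter 6]{MH}. Ball \cite[Problem 14]{Ba2} lists the development of criteria for the dynamic stability and instability of equilibria among the open problems of elasticity.

The obstacle is a mismatch of norms. Smooth motions develop shocks, so only the energy is controlled for long times, and the energy is not differentiable in the norm that it controls. Ball and Marsden \cite{BM} showed that a positive second variation need not give a minimum in the uniform topology, and they discussed stability in terms of potential wells. Grabovsky and Mengesha \cite{GM} proved that positivity and strengthened quasiconvexity do give a minimum for finite integrands of polynomial growth; \cite{CK} treats some nonsmooth domains. On the dynamic side, Potier-Ferry \cite{PF} justified linearization for strong solutions of viscoelasticity, where parabolic smoothing is available. For weak and measure-valued solutions of elastodynamics, the relative entropy method \cite{Da,DST,KS} gives uniqueness and continuous dependence near smooth solutions. Its constants grow exponentially in time, so it does not separate stable equilibria from unstable ones. We know of no earlier theorem that deduces instability of weak solutions from the second variation, or that proves Koiter's test for them.

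We fix notation. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and $\Gamma\subset\partial\Omega$ a nonempty closed set. The density $\varrho$ is measurable and lies between two positive constants. Put $\langle u,v\rangle=\int_\Omega\varrho\,u\cdot v$, with norm $\|\cdot\|$. The norms of $H^1(\Omega)$ and $C(\overline\Omega)$ are $\|\cdot\|_1$ and $\|\cdot\|_\infty$. We write $\Mp$ for the matrices with positive determinant, $\one$ for the unit matrix and $\mathbf M(F)$ for the list of minors of $F$. Let
\[
\D=\{\xi\in C^3_c(\R^n;\R^n):\ \xi=0\text{ on }\Gamma\},
\]
and let $H$ be the closure in $H^1(\Omega;\R^n)$ of the restrictions of these fields. By extension, truncation and mollification, $H$ contains every $W^{1,q}$ map, $q>n$, that vanishes on $\Gamma$.

\medskip
\noindent\textsf{Hypothesis} $\mathfrak W_q$. The Borel function $W:\Omega\times\R^{n\times n}\to[0,\infty]$ is finite exactly on $\Omega\times\Mp$ and is smooth in $F$ there. Each $F$-derivative, including $W$ itself, is bounded on $\Omega\times K$ for compact $K\subset\Mp$. Moreover:

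\noindent\textbf{(i)} $W(x,\cdot)$ is a convex lower semicontinuous function of $\mathbf M(F)$, and $W\ge c|F|^q-C$ with $q>n$;

\noindent\textbf{(ii)} for $F\in\Mp$ and all matrices $A,B$,
\[
|DW(x,F):AF|\le C(1+W)|A|,\qquad |D^2W(x,F)[AF,BF]|\le C(1+W)|A||B| .
\]

The first bound in (ii) is due to Ball \cite{Ba2}. An example with $n=3$, $q=4$ is
\begin{equation}\label{ex}
W_0(F)=\tfrac14|F^TF|^2-\log\det F-\tfrac34 .
\end{equation}
We assume $\mathfrak W_q$ throughout. Given bounded dead loads $b,s$ and a damping constant $\gamma\ge0$, consider
\begin{equation}\label{pde}
\begin{gathered}
\varrho(\ddot y+\gamma\dot y)=\operatorname{div}DW(x,\nabla y)+b\quad\text{in }\Omega,\\
y=\id\ \text{ on }\Gamma,\qquad DW(x,\nabla y)\nu=s\ \text{ on }\partial\Omega\setminus\Gamma .
\end{gathered}
\end{equation}
Pure elastodynamics is the case $\gamma=0$. With $\ell(\phi)=\int_\Omega b\cdot\phi+\int_{\partial\Omega\setminus\Gamma}s\cdot\phi$, the potential and total energies are
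\[
\I(y)=\int_\Omega\big(W(x,\nabla y)-W(x,\one)\big)-\ell(y-\id),\qquad E(y,V)=\tfrac12\|V\|^2+\I(y).
\]
Let $\A$ consist of the $y\in W^{1,q}$ with $y=\id$ on $\Gamma$ and $\I(y)<\infty$. The letter $v$ always denotes $y-\id$. By (i), $\I$ is coercive and sequentially weakly lower semicontinuous on this class \cite{Ba1,BCO}. For $Y\in C^1(\overline\Omega)$ with $\det\nabla Y>0$ put
\[
\I'(Y)[\phi]=\int_\Omega D W(x,\nabla Y):\nabla\phi-\ell(\phi),\qquad
\I''(Y)[\phi,\psi]=\int_\Omega D^2W(x,\nabla Y)[\nabla\phi,\nabla\psi].
\]
\emph{The equilibrium under study is the identity:} we assume that $\I'(\id)=0$ on $H$, and we write $Q=\I''(\id)$. Any orientation-preserving bi-Lipschitz equilibrium onto a Lipschitz domain is brought to this form by taking its image as reference configuration. This preserves $\mathfrak W_q$.

Following \cite{Ba2}, we test the equations with fields on the deformed body. For $y\in\A$, $V\in L^2$ and $\xi\in\D$ let
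\begin{align*}
\delta\I(y)[\xi]&=\int_\Omega DW(x,\nabla y):D\xi(y)\nabla y-\ell(\xi\circ y),\\
\F(y,V)[\xi]&=\langle V,D\xi(y)V\rangle-\delta\I(y)[\xi].
\end{align*}
Both are finite by (ii). The Eulerian weak form of (\ref{pde}) reads
\[
\Big(\frac d{dt}+\gamma\Big)\langle\dot y,\xi\circ y\rangle=\F(y,\dot y)[\xi].
\]
Global existence of weak solutions is not known. We therefore work with a larger class.

\begin{definition}\label{motion}
Let $(y^0,V^0)\in\A\times L^2$ and $E^0=E(y^0,V^0)$. A \emph{motion} with these data is the limit $y$, uniform on each $[0,T]\times\overline\Omega$, of paths $y_j:[0,\infty)\to\A$ that are Lipschitz into $L^2$, start at $y^0$, and satisfy
\begin{gather}
E(y_j,\dot y_j)+\gamma\int_0^t\|\dot y_j\|^2\le E^0+\delta_j\quad\text{a.e.},\qquad\delta_j\to0,\label{M1}\\
\langle\dot y_j,\xi\circ y_j\rangle-\langle V^0,\xi\circ y^0\rangle-\int_0^t\Big(\F(y_j,\dot y_j)[\xi]-\gamma\langle\dot y_j,\xi\circ y_j\rangle\Big)\to0\label{M2}
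\end{gather}
in $L^\infty_{\rm loc}[0,\infty)$ for every $\xi\in\D$.
\end{definition}

Every solution of the Eulerian weak form with the energy inequality is a motion: take a constant sequence. Our theorems hold for \emph{all} motions. They are not vacuous, by the next statement, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{exist}
For all data in $\A\times L^2$ there is a motion.
\end{proposition}

Our main assumption is an integrated form of strict quasiconvexity, in the interior and at the free boundary.

\begin{hypothesis}\label{G}
There are $c_0,C_0,r_0>0$ such that
\begin{equation}\label{gard}
\I(y)\ge c_0\|v\|_1^2-C_0\|v\|^2\qquad\text{for all }y\in\A\text{ with }\|v\|_\infty\le r_0 .
\end{equation}
\end{hypothesis}

It does not decide the sign of $Q$. It holds at every smooth equilibrium of the displacement problem for a uniformly polyconvex material. It also holds, for any $\Gamma$, in the range of small strains in which slender bodies buckle (Theorem~\ref{verify}).

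The key idea comes from Lu \cite{Lu}, who proved a splitting theorem for functionals that are not of class $C^2$. His Hessian is a positive operator plus a compact one, and it is only strongly continuous. He uses the fact that it becomes norm continuous when one argument is confined to a finite-dimensional space, while positivity handles the complement. We apply this division to motions. The elastic force, tested against finitely many smooth fields, can be linearized in the energy norm. The other modes cannot be linearized, but (\ref{gard}) and the energy inequality bound them by the selected ones. Every motion then obeys a finite system of ordinary differential equations with small relative error.

Part~\ref{one} carries this out. Part~\ref{two} verifies Hypothesis~\ref{G}, treats the compressed bar, and lists the cases that remain open.

\part{General theory}\label{one}

\section{Stability theory for a class of non-differentiable energies}

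\subsection{Statements of main results}

Hypothesis~\ref{G} is in force in this section. Inserting $y=\id+t\xi$ in (\ref{gard}) shows that $Q+2C_0\langle\cdot,\cdot\rangle$ is coercive on $H$. Hence there are $\lambda_1\le\lambda_2\le\dots\to\infty$ and an orthonormal basis $(e_i)\subset H$ of $L^2$ with $Q(e_i,\cdot)=\lambda_i\langle e_i,\cdot\rangle$. We measure deformations and data by
\[
N(y)=\|v\|_1^2+\int_\Omega\min\{1,|\nabla v|^2\}\,W(x,\nabla y),\qquad \ep^2=N(y^0)+\|V^0\|^2 .
\]

The equilibrium is \emph{stable} if $\operatorname{ess\,sup}_{t\ge0}(N(y)+\|\dot y\|^2)\to0$ as $\ep\to0$, uniformly over all motions. It is \emph{unstable} if there are $r>0$ and data tending to $(\id,0)$ in $C^1\times C^0$ such that every motion with these data has $\sup_t\|v(t)\|\ge r$.

\begin{theorem}[Stability]\label{stab}
If $\id$ is a strict local minimizer of $\I$ in the uniform topology, then it is stable. This is the case if $\lambda_1>0$. Then every motion with small $\ep$ satisfies $N(y)+\|\dot y\|^2\le C\ep^2$ for a.e.\ $t\ge0$.
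\end{theorem}

\begin{theorem}[Instability]\label{inst}
Let $\lambda_1<0$. Let $\mu$ be the positive root of $\mu^2+\gamma\mu+\lambda_1=0$, and $\Pi$ the orthogonal projection onto the first eigenspace. For all $\theta,\eta>0$ there are $r,C>0$ with the following property. If $0<\ep\le r$ and $\|\Pi(V^0+(\mu+\gamma)(y^0-\id))\|\ge\theta\ep$, then every motion satisfies
\begin{equation}\label{rate}
C^{-1}\ep e^{(\mu-\eta)t}\le\|v(t)\|+\ep\le C\ep e^{(\mu+\eta)t}
\end{equation}
as long as $\|v\|\le r$ on $[0,t]$. In particular, the equilibrium is unstable.
\end{theorem}

These two theorems allow corners, contact between the displacement and traction boundaries, and discontinuous material properties. The degenerate case needs more regularity.

\begin{hypothesis}\label{S}
The boundary $\partial\Omega$ is smooth and $\Gamma$ is a union of its components. The functions $\varrho,b,s$ are smooth up to the boundary, and $W$ is smooth on $\overline\Omega\times\Mp$.
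\end{hypothesis}

We then call $W$ \emph{analytic} if $W(x,\cdot)$ extends holomorphically to a fixed complex neighbourhood of $\one$, the extension being smooth in $(x,F)$.

\begin{theorem}[Splitting Theorem]\label{split}
Assume Hypothesis~\ref{S} and $\lambda_1=\dots=\lambda_k=0<\lambda_{k+1}$. For $z$ near $0\in\R^k$ there are diffeomorphisms $Y_z$ of $\R^n$ with these properties. They fix $\Gamma$ and the exterior of a large ball pointwise, $z\mapsto Y_z-\id\in C^5$ is smooth, $Y_0=\id$, and $\partial_iY_0=e_i$ on $\Omega$. The reduced energy $g(z)=\I(Y_z)$ is smooth, $g(z)=O(|z|^3)$, and
\begin{equation}\label{LS}
\langle Y_z-\id,e_i\rangle=z_i,\qquad \I'(Y_z)[\phi]=\sum_{i=1}^k\partial_ig(z)\langle e_i,\phi\rangle\quad(\phi\in H).
\end{equation}
If $W$ is analytic, so is $g$. Moreover, there is $r_1>0$ such that for $y\in\A$ with $\|v\|_\infty\le r_1$, $z_i=\langle v,e_i\rangle$ and $u=Y_z^{-1}\circ y$,
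\begin{equation}\label{splitineq}
g(z)+cN(u)\le\I(y)\le g(z)+CN(u).
\end{equation}
\end{theorem}

\begin{theorem}[Koiter's test]\label{koiter}
In the situation of Theorem~\ref{split}, the equilibrium is stable if $g$ has a strict local minimum at $0$. It is unstable in each of the following cases:

\noindent\textbf{(a)} $\gamma=0$, and the first nonzero form in the Taylor series of $g$ takes a negative value;

\noindent\textbf{(b)} $\gamma=0$, and $g$ vanishes near $0$;

\noindent\textbf{(c)} $\gamma>0$, $g$ is analytic, and $0$ is not a local minimum of $g$.
\end{theorem}

\begin{corollary}[Energy criterion]\label{crit}
Assume Hypothesis~\ref{S} and let $W$ be analytic. If $\id$ is a strict local minimizer, it is stable. If $\gamma>0$ and it is not a local minimizer, it is unstable. If $\gamma=0$ and $\dim\ker Q\le1$, it is unstable whenever it is not a strict local minimizer. Minimality may be taken in the $C^1$ topology or in the uniform one.
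\end{corollary}

\noindent\textbf{Plan of the proofs.} Section~\ref{lemmas} gives the expansions along smooth fields and passes them to motions. Theorems~\ref{stab} and \ref{inst} follow in Section~\ref{nondeg}. Section~\ref{reduction} proves Theorem~\ref{split} and derives equations for the critical modes. Section~\ref{deg} applies to these equations arguments of the type used in finite dimensions by Chetaev \cite{Ch} and by Haraux and Jendoubi \cite{HJ}. The finite-dimensional counterpart of case (a) is due to Kozlov and Palamodov \cite{KP}.

\subsection{Lemmas}\label{lemmas}

We write $E^+=\max\{E,0\}$. By coercivity and (ii),
\begin{equation}\label{Fbound}
|\F(y,V)[\xi]|\le C\|\xi\|_{C^1}\big(1+E^+(y,V)\big).
\end{equation}
Sublevel sets of $\I$ are compact in $C(\overline\Omega)$. On such a set, $\|v\|\to0$ if and only if $\|v\|_\infty\to0$.

\begin{lemma}\label{basic}
For $y\in\A$, and without using Hypothesis~\ref{G},
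\begin{equation}\label{two-sided}
\|v\|_\infty^q\le C\|\nabla v\|_{L^q}^q\le CN(y),\qquad N(y)-C\|v\|_1^2\le\I(y)\le CN(y).
\end{equation}
Under Hypothesis~\ref{G} there are $c_1,C_1>0$ such that
\begin{equation}\label{gardN}
\I(y)\ge c_1N(y)-C_1\|v\|^2\qquad\text{if }\|v\|_\infty\le r_0 .
\end{equation}
\end{lemma}

\begin{proof}
The first chain follows from Morrey's inequality and (i). Since $\id$ is an equilibrium,
\begin{equation}\label{Delta}
\I(y)=\int_\Omega\Delta(x,\nabla v),\qquad \Delta(x,A)=W(x,\one+A)-W(x,\one)-DW(x,\one):A .
\end{equation}
For $|A|\le\frac12$ we have $|\Delta|\le C|A|^2$, and $W$ is bounded. For $|A|>\frac12$ we have $|\Delta-W(x,\one+A)|\le C|A|^2$. This gives the second chain. Adding a small multiple of its lower bound to (\ref{gard}) gives (\ref{gardN}).
\end{proof}

The next lemma is our version of the finite-dimensional continuity in \cite[Section 2.2]{Lu}. A related linearization of the Cauchy stress is used for thin plates in \cite{MS}.

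\begin{lemma}\label{expand}
Let $Y$ be a diffeomorphism of $\R^n$ that fixes $\Gamma$ pointwise, with $\|Y-\id\|_{C^3}$ small. Let $\xi\in\D$ and $u=\id+w\in\A$ with $\|w\|_\infty\le1$. Then $Y\circ u\in\A$ and
\begin{align}
\I(Y\circ u)&=\I(Y)+\I'(Y)[DYw]+\I(u)+O\big(\|Y-\id\|_{C^3}N(u)\big),\label{expI}\\
\delta\I(Y\circ u)[\xi]&=\I'(Y)[\xi\circ Y]+\I''(Y)[DYw,\xi\circ Y]\notag\\
&\qquad+\I'(Y)[(D\xi\circ Y)DYw]+O\big(\|\xi\|_{C^3}N(u)\big).\label{expF}
\end{align}
In particular,
\begin{equation}\label{lin}
|\delta\I(u)[\xi]-Q(w,\xi)|\le C\|\xi\|_{C^3}N(u).
\end{equation}
\end{lemma}

\begin{proof}
Consider an integrand $G(x,a,F)$, defined for $|a-x|\le1$, with $|G|\le K(1+W(x,F))$. Suppose that its derivatives in $(a,F)$ of order at most two are bounded by $K$ for $|F-\one|\le\frac12$. Then
\[
\int_\Omega\big|G(x,u,\nabla u)-G(x,x,\one)-D_{(a,F)}G(x,x,\one)(w,\nabla w)\big|\le CKN(u).
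\]
Indeed, where $|\nabla w|\le\frac12$ this is Taylor's formula. Elsewhere each of the three terms is at most $CK(1+W+|\nabla w|)$, which is controlled by the integrand of $N$.

Applying (ii) and Gronwall's inequality along a segment gives
\begin{equation}\label{gronwall}
|W(x,AF)-W(x,F)|\le C|A-\one|(1+W(x,F))\qquad\text{for }A\text{ near }\one .
\end{equation}
So $Y\circ u\in\A$, and we may take $G=W(x,DY(a)F)-W(x,F)$ with $K=C\|Y-\id\|_{C^3}$. We may also take
\[
G=DW(x,DY(a)F):D\xi(Y(a))DY(a)F,\qquad K=C\|\xi\|_{C^3}.
\]
The load terms have remainders at most $CK\|w\|_1^2$, by Taylor's formula and the trace inequality. The terms of order zero and one are those displayed in (\ref{expI}) and (\ref{expF}), because $\I'(\id)[w]=0$. For $Y=\id$, both terms in (\ref{expF}) that contain $\I'$ vanish, and we get (\ref{lin}).
\end{proof}

\begin{lemma}\label{positive}
Let $\lambda_1\ge0$, and let $P$ be the orthogonal projection onto $\ker Q$. There is $c>0$ such that $\I(u)\ge cN(u)$ for all $u=\id+w\in\A$ with $\|w\|_\infty\le c$ and $\|Pw\|\le c\|w\|$.
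\end{lemma}

\begin{proof}
Otherwise there are $u_j=\id+w_j$ with $\|w_j\|_\infty\to0$, $\|Pw_j\|\le\|w_j\|/j$ and $\I(u_j)<N(u_j)/j$. Put $t_j=\|w_j\|>0$. By (\ref{gardN}), $N(u_j)\le Ct_j^2$. Along a subsequence, $w_j/t_j\to w$ weakly in $H$ and strongly in $L^2$. Since $\|w\|=1$ and $Pw=0$, we have $Q(w,w)>0$.

Fix $\xi\in\D$ and take $Y=\id-t_j\xi$ in (\ref{expI}). As $\I'(Y)=-t_jQ(\xi,\cdot)+O(t_j^2)$ in $H^*$,
\[
\I(Y\circ u_j)\le t_j^2\big(\tfrac12Q(\xi,\xi)-Q(\xi,w)+o(1)\big).
\]
On the other hand, (\ref{gard}) gives
\[
\I(Y\circ u_j)\ge-C_0\|w_j-t_j\xi\circ u_j\|^2=-t_j^2\big(C_0\|w-\xi\|^2+o(1)\big).
\]
Hence $Q(\xi,w)-\frac12Q(\xi,\xi)\le C_0\|w-\xi\|^2$. Letting $\xi\to w$ in $H$ gives $Q(w,w)\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{transfer}
Let $y$ be a motion.

\noindent\textbf{(i)} For all $t$, $y(t)\in\A$ and $\I(y(t))\le E^0$. For a.e.\ $t$, $E(y,\dot y)\le E^0$. Also $\gamma\int_0^\infty\|\dot y\|^2<\infty$.

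\noindent\textbf{(ii)} For $\xi\in\D$, the function $\langle\dot y,\xi\circ y\rangle$ has a Lipschitz representative $p_\xi$, linear in $\xi$, with $p_\xi(0)=\langle V^0,\xi\circ y^0\rangle$ and $|p_\xi|+|\dot p_\xi|\le C(1+|E^0|)\|\xi\|_{C^1}$.

\noindent\textbf{(iii)} Let $\mathcal O\subset C(\overline\Omega;\R^n)$ be open. Let $\Phi:\mathcal O\to\R$ and $\Psi:\mathcal O\times\R\to\R$ be continuous, with $\Psi$ nondecreasing in its last argument. Suppose that
\[
|\F(\bar y,\bar V)[\xi]-\Phi(\bar y)|\le\Psi(\bar y,E(\bar y,\bar V))\qquad\text{for all }\bar y\in\A\cap\mathcal O,\ \bar V\in L^2 .
\]
Then $|\dot p_\xi+\gamma p_\xi-\Phi(y)|\le\Psi(y,E^0)$ for a.e.\ $t$ with $y(t)\in\mathcal O$.
\end{lemma}

\begin{proof}
By (\ref{M1}), $y_j$ is bounded in $L^\infty(W^{1,q})$, and $\dot y_j\rightharpoonup\dot y$ weakly$^*$ in $L^\infty(L^2)$. Integrate (\ref{M1}) over an arbitrary interval and use lower semicontinuity and Fatou's lemma. This gives (i) for a.e.\ $t$. The bound on $\I(y(t))$ extends to all $t$ by lower semicontinuity.

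By (\ref{Fbound}), the time integrals in (\ref{M2}) are equi-Lipschitz. Also $\langle\dot y_j,\xi\circ y_j\rangle\rightharpoonup\langle\dot y,\xi\circ y\rangle$ weakly$^*$. So the integrals converge locally uniformly, and (ii) follows.

If $y(t)\in\mathcal O$ on a compact interval, then $y_j(t)\in\mathcal O$ there for large $j$, and
\[
|\F(y_j,\dot y_j)[\xi]-\Phi(y_j)|\le\Psi(y_j,E^0+\delta_j).
\]
Integrating over subintervals and letting $j\to\infty$ proves (iii).
\end{proof}

Since $\D$ is separable in the $C^1$ norm, $p_\xi(t)=\langle\dot y(t),\xi\circ y(t)\rangle$ holds for all $\xi$ outside a single null set of times.

\subsection{Proofs of Theorems \ref{stab} and \ref{inst}}\label{nondeg}

\begin{proof}[Proof of Theorem~\ref{stab}]
We use the potential well argument, as in \cite{BM}. For small $r>0$, compactness and lower semicontinuity give
\[
\iota(r)=\inf\{\I(y):\|v\|_\infty=r\}>0 .
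\]
By (\ref{two-sided}), $E^0\le C\ep^2<\iota(r)$ and $\|v(0)\|_\infty<r$ when $\ep$ is small. A motion is continuous in $C(\overline\Omega)$ and has $\I(y(t))\le E^0$. So $\|v(t)\|_\infty<r$ for all $t$, and (\ref{gardN}) gives $N(y)+\|\dot y\|^2\le C(\ep^2+r^2)$. As $r$ is arbitrary, this is stability.

If $\lambda_1>0$, Lemma~\ref{positive} gives $\I\ge cN$ in a uniform neighbourhood of $\id$. So $\id$ is a strict local minimizer, and motions with small $\ep$ stay in this neighbourhood. They satisfy $cN(y)+\frac12\|\dot y\|^2\le E^0\le C\ep^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inst}]
\textbf{Step 1.} \emph{Finitely many modes control the others.}
The embedding $H\subset L^2$ is compact. So we can fix $k$, with $\lambda_k>0$, such that
\[
C_1\|v\|^2\le C_1|a|^2+\tfrac12c_1\|v\|_1^2,\qquad a=(\langle v,e_i\rangle)_{i\le k}.
\]
By (\ref{gardN}), if $\|v\|_\infty<r_0$ then
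\begin{equation}\label{slave}
N(y)+\|V\|^2\le C\big(|a|^2+E^+(y,V)\big).
\end{equation}
For small $r$ we have $E^0\le C\ep^2\le1$, and $\|v\|\le r$ implies $\|v\|_\infty<r_0$ along the motion. In what follows $t$ ranges over an initial interval on which $\|v\|\le r$. There
\begin{equation}\label{slave2}
\|v\|_1+\|\dot y\|\le C(|a|+\ep).
\end{equation}

\noindent\textbf{Step 2.} \emph{Equations for these modes.}
The $e_i$ may have unbounded gradients. Given $\sigma\in(0,1)$, choose $\xi_i\in\D$ with $\|\xi_i-e_i\|_1\le\sigma$, and put $p_i=p_{\xi_i}$. Constants that depend on this choice are written $C_\sigma$. By (\ref{lin}),
\[
|\F(y,V)[\xi_i]+\lambda_ia_i|\le C\sigma\|v\|_1+C_\sigma\big(N(y)+\|V\|^2\big).
\]
Inequality (\ref{slave}) puts this in the form required in Lemma~\ref{transfer}(iii). Therefore
\[
|\dot p_i+\gamma p_i+\lambda_ia_i|\le C\sigma(|a|+\ep)+C_\sigma(|a|+\ep)^2 .
\]
Moreover,
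\[
|\dot a_i-p_i|=|\langle\dot y,e_i-\xi_i\circ y\rangle|\le(C\sigma+C_\sigma\|v\|)\|\dot y\| .
\]
Let $X=(a,p)$ and $\mathbb A(a,p)=(p,(-\lambda_ia_i-\gamma p_i)_i)$. If $r$ is small in terms of $\sigma$, we obtain
\begin{equation}\label{ode}
|\dot X-\mathbb AX|\le C\sigma(|X|+\ep),
\end{equation}
with $C$ independent of $\sigma$.

\noindent\textbf{Step 3.} \emph{An invariant cone.}
Let $B$ be the vector with entries $p_i+(\mu+\gamma)a_i$, for the indices with $\lambda_i=\lambda_1$. The linear flow gives $\dot B=\mu B$. On the invariant subspace $\{B=0\}$, every eigenvalue of $\mathbb A$ has real part less than $\mu$. Let $X'$ be the component of $X$ in this subspace, along the $\mu$-eigenspace. Choose $\beta\in(0,\mu)$ and a Euclidean structure with $X'\cdot\mathbb AX'\le(\mu-\beta)|X'|^2$. For $R=|X'|+\ep$, (\ref{ode}) gives
\[
\dot R\le(\mu-\beta)R+C\sigma(|B|+R),\qquad \Big|\frac d{dt}|B|-\mu|B|\Big|\le C\sigma(|B|+R).
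\]
So $\kappa=R/|B|$ satisfies $\dot\kappa\le-\beta\kappa+C\sigma(1+\kappa)^2$ while $B\ne0$.

Initially $R\le C\ep$, and $\theta\ep/2\le|B|\le C\ep$ if $\sigma$ is small. Thus $\kappa(0)\le L$, with $L$ independent of $\sigma$. Fix $\sigma$ so small that $C\sigma(1+L)^2<\beta L$ and $C\sigma(1+L)\le\eta$. Then $\kappa\le L$ persists, and $B$ cannot vanish because $R\ge\ep$. Hence
\[
e^{(\mu-\eta)t}\le|B(t)|/|B(0)|\le e^{(\mu+\eta)t}.
\]
By (\ref{slave2}) and $|p|\le C\|\dot y\|$, we have $|B|\le C(\|v\|+\ep)$ and $\|v\|+\ep\le C(1+L)|B|$. This proves (\ref{rate}).

For instability take $\eta<\mu$, $y^0=\id$, and $V^0$ a small multiple of a field $\xi\in\D$ with $\Pi\xi\neq0$.
\end{proof}

\subsection{The splitting theorem and the reduced equations}\label{reduction}

\begin{proof}[Proof of Theorem~\ref{split}]
\textbf{Step 1.} \emph{Construction of $Y_z$.}
This is the usual Lyapunov--Schmidt reduction in a space of smooth maps. Fix an integer $l>n/2+5$. The map
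\[
\mathcal R(y)=\big(-\operatorname{div}DW(x,\nabla y)-b,\ DW(x,\nabla y)\nu-s\big)
\]
is smooth near $\id$, from $\{y\in H^{l+2}:y=\id\text{ on }\Gamma\}$ to $H^l(\Omega)\times H^{l+1/2}(\partial\Omega\setminus\Gamma)$. It is analytic if $W$ is. Its derivative at $\id$ is the boundary value problem associated with $Q$.

We use the standard regularity theorem \cite[Chapter 4]{Mc}. If a form with smooth coefficients is coercive modulo $L^2$, and the Dirichlet and traction parts are separate components of a smooth boundary, then weak solutions with data in $H^l\times H^{l+1/2}$ lie in $H^{l+2}$. Hence the $e_i$ are smooth. By the Fredholm alternative,
\[
(\psi,\alpha)\mapsto D\mathcal R(\id)\psi-\Big(\varrho\sum\alpha_ie_i,\,0\Big)
\]
is an isomorphism when $\psi$ is restricted to $(\ker Q)^\perp$ and $\alpha\in\R^k$.

The implicit function theorem yields $Y_z=\id+\sum z_ie_i+\psi(z)$, with $\psi(z)\perp\ker Q$ and $\psi(z)=O(|z|^2)$, such that $\I'(Y_z)=\sum\alpha_i(z)\langle e_i,\cdot\rangle$. Testing with $\partial_iY_z$ gives $\alpha_i=\partial_ig$, which is (\ref{LS}). Also $D^2g(0)=Q|_{\ker Q}=0$. In the analytic case $Y_z$ and $g$ are analytic in $z$. Finally, extend $Y_z-\id$ to $\R^n$ by a bounded linear operator whose values are supported in a fixed ball.

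\noindent\textbf{Step 2.} \emph{The inequality.}
Write $u=\id+w$. Then $\|w\|_\infty\le C\|v\|_\infty$ and $|z|+\|w\|\le C\|v\|$. The function $y-Y_z=Y_z(\id+w)-Y_z$ is orthogonal to $\ker Q$. It equals $w+O(|z||w|)$, and also $DY_zw+O(|w|^2)$. Hence
\begin{equation}\label{orth}
|\langle w,e_i\rangle|\le C|z|\|w\|,\qquad |\langle DY_zw,e_i\rangle|\le C\|w\|^2\qquad(i\le k).
\end{equation}
By (\ref{expI}), (\ref{LS}) and the second bound,
\[
\I(y)=g(z)+\I(u)+O(|z|N(u)).
\]
By the first bound, Lemma~\ref{positive} applies to $u$ when $r_1$ is small. Together with (\ref{two-sided}) this gives (\ref{splitineq}).
\end{proof}

Put $\xi_{i,z}=(\partial_iY_z)\circ Y_z^{-1}$. These fields lie in $\D$, and $z\mapsto\xi_{i,z}$ is $C^1$ into $C^3$.

\begin{proposition}\label{reduced}
In the situation of Theorem~\ref{split}, let $y$ be a motion with $E^0\le1$. Where $\|v\|_\infty<r_1$, put
\[
z_i(t)=\langle v(t),e_i\rangle,\qquad p_i(t)=p_{\xi_{i,z(t)}}(t),\qquad h(t)=E^0-g(z(t)).
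\]
Then $z$ and $p$ are locally Lipschitz, and a.e.
\begin{gather}
\tfrac12|\dot z|^2\le\tfrac12\|\dot y\|^2\le h,\qquad \|v\|\le C(|z|+\sqrt h),\qquad |p|\le C\|\dot y\|,\label{r1}\\
|\dot z-p|\le C\|v\|\|\dot y\|,\qquad |\dot p+\gamma p+\nabla g(z)|\le C\big(|\nabla g(z)|^2+h\big).\label{r2}
\end{gather}
The constants do not depend on the motion.
\end{proposition}

\begin{proof}
By (\ref{splitineq}), $\frac12\|\dot y\|^2+cN(u)\le h$. With Bessel's inequality this gives (\ref{r1}). The first bound in (\ref{r2}) holds because $\xi_{i,z}\circ y=(\partial_iY_z)\circ u$ is within $C(|z|+\|w\|)$ of $e_i$ in $L^2$.

Now let $(y,V)$ be any state with $\|v\|_\infty<r_1$, and let $z,u,w$ be as in Theorem~\ref{split}. Apply (\ref{expF}) with $Y=Y_z$ and $\xi=\xi_{i,z}$. Its first term is $\partial_ig(z)$. Differentiating (\ref{LS}) in $z_i$ shows that its second term is
\[
\sum_j\partial_i\partial_jg(z)\langle e_j,DY_zw\rangle,
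\]
which is $O(\|w\|^2)$ by (\ref{orth}). Its third term is $O(|\nabla g|\|w\|)$ by (\ref{LS}). Using (\ref{splitineq}) and then (\ref{Fbound}), we get for every small $z'$
\[
|\F(y,V)[\xi_{i,z'}]+\partial_ig(z)|\le C\big(|\nabla g(z)|^2+E(y,V)-g(z)\big)+C|z'-z|\big(1+E^+(y,V)\big).
\]
Let $S_i(t,z')=p_{\xi_{i,z'}}(t)$. For each fixed $z'$, Lemma~\ref{transfer}(iii) gives a.e.
\begin{equation}\label{frozen}
|\partial_tS_i+\gamma S_i+\partial_ig(z(t))|\le C\big(|\nabla g(z(t))|^2+h(t)+|z'-z(t)|\big).
\end{equation}
By Lemma~\ref{transfer}(ii), $S_i$ is Lipschitz and $\partial_{z'}S_i$ is continuous. Also $|\partial_{z'}S_i|\le C\|\dot y(t)\|$ for a.e.\ $t$. Write
\begin{align*}
p_i(t+\tau)-p_i(t)&=\big[S_i(t+\tau,z(t))-S_i(t,z(t))\big]\\
&\quad+\big[S_i(t+\tau,z(t+\tau))-S_i(t+\tau,z(t))\big].
\end{align*}
Estimate the first bracket by integrating (\ref{frozen}) with $z'=z(t)$. For a.e.\ $t$, the second bracket divided by $\tau$ tends to $\partial_{z'}S_i\,\dot z=O(\|\dot y\|^2)=O(h)$. Letting $\tau\to0$ proves (\ref{r2}).
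\end{proof}

\subsection{Proofs of Theorem \ref{koiter} and Corollary \ref{crit}}\label{deg}

\begin{proof}[Proof of Theorem~\ref{koiter}]
If $g$ has a strict local minimum at $0$, then (\ref{splitineq}) and Theorem~\ref{stab} give stability.

In each other case we choose data and suppose that some motion has $\|v(t)\|_\infty<r_2$ for all $t$. We reach a contradiction once $r_2\le r_1$ is small, independently of the size of the data. By the remark after (\ref{Fbound}), this proves instability.

\noindent\textbf{Case (a).} Write $g=g_m+O(|z|^{m+1})$, with $g_m$ homogeneous of degree $m\ge3$. Choose a unit vector $z^*$ and $\kappa>0$ with $g_m(z^*)=-4\kappa^2$. For small $\tau>0$ take
\[
y^0=Y_{\tau z^*},\qquad V^0=2\kappa\tau^{m/2}\sum z^*_ie_i .
\]
Then $E^0=-2\kappa^2\tau^m+O(\tau^{m+1})<0$, and $p(0)=2\kappa\tau^{m/2}z^*$ by (\ref{LS}).

Put $\zeta=|z|$. Since $g(z)\le E^0<0$, we have $0<\zeta\le Cr_2$ and $h\le-g\le C\zeta^m$. Proposition~\ref{reduced} becomes
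\[
\tfrac12|\dot z|^2\le-g,\qquad \dot z=p+O(\zeta^{1+m/2}),\qquad \dot p=-\nabla g+O(\zeta^m).
\]
Let $M=z\cdot p$. As $z\cdot\nabla g=mg+O(\zeta^{m+1})$,
\[
M=\zeta\dot\zeta+O(\zeta^{2+m/2}),\qquad
\dot M=|\dot z|^2-mg+O(\zeta^{m+1})\ge\big(1+\tfrac m2\big)\dot\zeta^2-C\zeta^{m+1}.
\]
For $T=M\zeta^{-1-m/2}$ it follows that
\[
T(0)=2\kappa,\qquad \dot T\ge-C\zeta^{m/2},\qquad \dot\zeta=\zeta^{m/2}(T+O(\zeta)).
\]
While $T\ge\kappa$, we have $\dot\zeta\ge\frac12\kappa\zeta^{m/2}$, and so $\dot T\ge-C\dot\zeta/\kappa$. Thus $T\ge2\kappa-Cr_2/\kappa>\kappa$. By continuity $T\ge\kappa$ for all time. Then $\zeta$ is unbounded, a contradiction.

\noindent\textbf{Case (b).} Take $y^0=\id$ and $V^0=\tau e_1$. Then $h=\tau^2/2$ and $p_1(0)=\tau$. For a fixed constant $C_2$, (\ref{r2}) gives
\[
|\dot p|\le C_2\tau^2,\qquad |\dot z-p|\le C_2r_2\tau .
\]
If $C_2r_2\le\frac14$, then $\dot z_1\ge\tau/2$ until the time $1/(4C_2\tau)$. At that time $z_1\ge1/(8C_2)$, which contradicts $|z|\le Cr_2$.

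\noindent\textbf{Case (c).} Take $y^0=Y_{z^0}$ and $V^0=0$, with $z^0$ arbitrarily small and $E^0=g(z^0)<0$. Then $h\le|g|$ and $|g(z(t))|\ge|E^0|$. By \L ojasiewicz's inequality \cite{Lo}, there is $\vartheta\in(0,1)$ with $|g|^\vartheta\le C|\nabla g|$ near $0$. So for small $r_2$, the right side of the last bound in (\ref{r2}) is at most $\frac14|\nabla g|$. For $M=-\nabla g(z)\cdot p$ we obtain
\[
\dot M\ge-D^2g[\dot z,p]+\tfrac34|\nabla g|^2+\gamma\nabla g\cdot p\ge c|E^0|^{2\vartheta}-C\|\dot y\|^2 .
\]
But $M$ is bounded and $\int_0^\infty\|\dot y\|^2<\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crit}]
If $\lambda_1>0$, use Theorem~\ref{stab}. If $\lambda_1<0$, then $\id$ is not a local minimizer in either topology, and Theorem~\ref{inst} applies.

Let $\lambda_1=0$. By (\ref{splitineq}) and $g(z)=\I(Y_z)$, the identity is a (strict) local minimizer in either topology exactly when $0$ is a (strict) local minimum of $g$. If an analytic function of one variable has no strict local minimum at $0$, it either vanishes near $0$ or has a leading term that takes a negative value. Theorem~\ref{koiter} completes the proof.
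\end{proof}

\part{Applications to elastic bodies}\label{two}

\section{Validity of the G\aa rding inequality}

\subsection{Results and preliminaries}

We recall the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}. Each bounded Lipschitz domain $U$ has a constant $C_U$ such that, for every $y\in H^1(U;\R^n)$, some $R\in SO(n)$ satisfies
\[
\|\nabla y-R\|_{L^2(U)}\le C_U\|\dist(\nabla y,SO(n))\|_{L^2(U)} .
\]
The constant is invariant under dilations. It can be chosen uniformly for domains that are uniformly bi-Lipschitz equivalent.

\begin{theorem}\label{verify}
Hypothesis~\ref{G} holds in each of the following situations.

\noindent\textbf{A)} $\Gamma=\partial\Omega$ and $W(x,F)=\alpha|F|^2+f(x,\mathbf M(F))$, where $\alpha>0$, $f(x,\cdot)$ is convex, and $f$ is $C^2$ near $\overline\Omega\times\{\mathbf M(\one)\}$.

\noindent\textbf{B)} $\Gamma$ is arbitrary and $W(x,F)=J(x)W_0(FF_*(x))$, with $\frac12\le J\le2$. Here $W_0$ satisfies $\mathfrak W_q$, vanishes on $SO(n)$, and $W_0\ge c\dist^2(\cdot,SO(n))$. Up to a null set, $\Omega$ is a finite disjoint union of Lipschitz domains with $C_U\le K$. Finally $\dist(F_*,SO(n))\le\delta$, where $\delta>0$ is small depending only on $W_0$ and $K$.
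\end{theorem}

The form of $W$ in A) is preserved by smooth changes of reference configuration, so there is no restriction on the strain. In B), $F_*$ is the gradient of the equilibrium with respect to the stress-free state. Rotations may be large, and $\delta$ does not depend on the slenderness of the body.

\subsection{Proof for A) of Theorem \ref{verify}}

The difference $\mathbf M(\one+A)-\mathbf M(\one)-D\mathbf M(\one)A$ is a linear combination of minors of $A$ of order at least two. So convexity gives, for $\Delta$ in (\ref{Delta}),
\[
\Delta(x,A)\ge\alpha|A|^2+\sum_\iota a_\iota(x)M_\iota(A),
\]
where $M_\iota$ runs over these minors and $a_\iota\in C^1(\overline\Omega)$. Minors of gradients are divergences, and $v=0$ on $\partial\Omega$. For a minor of order $j$, therefore,
\[
\Big|\int_\Omega a_\iota M_\iota(\nabla v)\Big|\le C\int_\Omega|v||\nabla v|^{j-1}.
\]
For $j=2$ we use Young's inequality. For $j\ge3$ we use $|\nabla v|^{j-1}\le|\nabla v|^2+|\nabla v|^q$ and (\ref{two-sided}). Thus
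\[
\I(y)\ge c\|v\|_1^2-C\|v\|^2-C\|v\|_\infty N(y).
\]
Add a small multiple of $\I(y)\ge N(y)-C\|v\|_1^2$, and then take $r_0$ small. This gives (\ref{gard}). \qed

\subsection{Proof for B) of Theorem \ref{verify}}

Let $R$ be a rotation nearest to $F_*(x)$. Then $W_0(R)=0$ and $DW_0(R)=0$. For $|A|\le\frac12$, Taylor's formula with integral remainder gives
\[
|J^{-1}\Delta(x,A)-W_0((\one+A)R)|\le C\delta|A|^2 .
\]
For $|A|>\frac12$,
\[
J^{-1}\Delta(x,A)\ge c\dist^2((\one+A)F_*,SO(n))-C\delta(1+|A|).
\]
In both cases $\Delta(x,A)\ge c'\dist^2(\one+A,SO(n))-C\delta|A|^2$, with constants depending only on $W_0$.

On a piece $U$, let $R_U$ be given by the rigidity theorem. Choose $\chi\in C_c^\infty(U)$ with $\int\chi=1$ and $\|\chi\|_{L^2}\le2|U|^{-1/2}$. Then
\[
R_U-\one=\int_U\chi(R_U-\nabla y)-\int_U v\otimes\nabla\chi .
\]
It follows that
\[
\|\nabla v\|_{L^2(U)}\le3K\|\dist(\nabla y,SO(n))\|_{L^2(U)}+C(U)\|v\|_{L^2(U)} .
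\]
Square, sum over the pieces and insert in (\ref{Delta}). For $\delta$ small in terms of $W_0$ and $K$, this gives (\ref{gard}). \qed

\section{The compressed bar}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and $L\ge1$. Consider a bar of the material (\ref{ex}), with rigidly clamped ends and free sides, shortened by a factor $\theta\le1$. Its compressed shape is $\Omega=(0,L)\times\omega$, and $\Gamma=\{0,L\}\times\overline\omega$. Thus $W(F)=\theta^{-1}W_0(FF_*)$ with $F_*=\operatorname{diag}(\theta,1,1)$. We find $DW(\one)=\operatorname{diag}(-\tau,0,0)$, where $\tau=\theta^{-1}-\theta^3$. So the straight state is an equilibrium without loads.

\begin{theorem}
There are $\theta_0<1$ and $C>0$, depending only on $\omega$, such that the following holds for $\theta_0\le\theta\le1$ and all $\gamma\ge0$. The straight state is stable if $\lambda_1>0$ and unstable if $\lambda_1<0$. For fixed $L$, the first case occurs when $\theta$ is close to $1$. The second occurs whenever $(1-\theta)L^2\ge C$.
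\end{theorem}

\begin{proof}
Cut the bar into pieces of length between $1$ and $2$. Theorem~\ref{verify} B) then gives Hypothesis~\ref{G}, so Theorems~\ref{stab} and \ref{inst} apply. By frame indifference,
\[
Q(\phi,\phi)=\int_\Omega\mathbb C[\operatorname{sym}\nabla\phi,\operatorname{sym}\nabla\phi]-\tau\int_\Omega|\partial_1\phi|^2,
\]
where $\mathbb C$ is bounded and positive definite on symmetric matrices, uniformly for $\theta$ near $1$. Korn's inequality gives $\lambda_1>0$ for small $\tau$.

Take $\psi(x_1)=\psi_0(x_1/L)$ with $0\ne\psi_0\in C_c^\infty(0,1)$, and $\phi=(-x_2\psi',\psi,0)$. The only nonzero entry of $\operatorname{sym}\nabla\phi$ is $-x_2\psi''$. Hence $Q(\phi,\phi)\le CL^{-3}-c\tau L^{-1}$, which is negative when $(1-\theta)L^2$ is large.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{stab} and \ref{inst} settle the energy criterion for all nondegenerate equilibria with bounded strain that satisfy Hypothesis~\ref{G}. Corollary~\ref{crit} adds the degenerate cases stated there. This does not exhaust Ball's problem.

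We say nothing when Hypothesis~\ref{G} fails, or when the equilibrium strain is unbounded, as it often is at a corner. The degenerate theory needs a smooth boundary with separated boundary conditions. Even for analytic $W$, two degenerate cases are not decided in general. One is $\gamma=0$ with a kernel of dimension at least two and a leading form of $g$ that is nonnegative but not definite. The other is a non-strict minimum with $\gamma>0$. Viscous stresses and heat conduction are not treated. Finally, Proposition~\ref{exist} produces motions in the sense of Definition~\ref{motion}, and we do not claim that they are weak solutions.

\appendix
\section{Proof of Proposition \ref{exist}}\label{app}

We use a Galerkin scheme for the Eulerian velocity, as is done for compressible fluids \cite{Fe}. Choose $\xi_1,\xi_2,\ldots\in\D$ whose span is dense in $\D$ in the $C^1$ norm. Fix $j$ and $\kappa_j>0$. The unknowns are $\alpha(t)\in\R^j$ and the flow $\varphi(t)$ of $U=\sum_{i\le j}\alpha_i\xi_i$, with $\varphi(0)=\id$. Put $y_j=\varphi\circ y^0$, so that $\dot y_j=U\circ y_j$. We require
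\begin{equation}\label{gal}
\langle\ddot y_j+\gamma\dot y_j,\xi_i\circ y_j\rangle+\kappa_j\dot\alpha_i=-\delta\I(y_j)[\xi_i],\qquad i\le j .
\end{equation}

Here $\ddot y_j=(\dot U+DU\,U)\circ y_j$, so the matrix multiplying $\dot\alpha$ is at least $\kappa_j$ times the unit matrix. Iterating (\ref{gronwall}) gives $1+W(x,AF)\le C(1+W(x,F))$ for $A$ in any compact subset of $\Mp$. With (ii), this shows that (\ref{gal}) and $\dot\varphi=U\circ\varphi$ form a locally Lipschitz differential equation for $(\varphi-\id,\alpha)\in C^1_b(\R^n;\R^n)\times\R^j$, on the set where $\inf\det D\varphi>0$. Also $y_j(t)\in\A$, since $U$ vanishes on $\Gamma$.

Choose $\alpha(0)$ so that $\dot y_j(0)$ is the orthogonal projection of $V^0$ onto the span of the $\xi_i\circ y^0$, $i\le j$. Then choose $\kappa_j$ with $\kappa_j(1+|\alpha(0)|^2)\le1/j$. Multiplying (\ref{gal}) by $\alpha_i$ and summing gives
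\[
\frac d{dt}\Big(E(y_j,\dot y_j)+\frac{\kappa_j}2|\alpha|^2\Big)=-\gamma\|\dot y_j\|^2 .
\]
Since $\I$ is bounded below, $\alpha$ is bounded. So $D\varphi$ stays in a compact subset of $\Mp$ on bounded time intervals, and the solution is global.

The same identity gives (\ref{M1}) and $\kappa_j|\alpha|\le C\sqrt{\kappa_j}\to0$. Equation (\ref{gal}) can be rewritten as
\[
\frac d{dt}\big(\langle\dot y_j,\xi_i\circ y_j\rangle+\kappa_j\alpha_i\big)=\F(y_j,\dot y_j)[\xi_i]-\gamma\langle\dot y_j,\xi_i\circ y_j\rangle .
\]
Hence (\ref{M2}) holds for each $\xi_i$, and by (\ref{Fbound}) and density for all $\xi\in\D$. Finally, the $y_j$ are bounded in $L^\infty(W^{1,q})$ and equi-Lipschitz into $L^2$. Since $q>n$, a subsequence converges uniformly on each $[0,T]\times\overline\Omega$. Its limit is a motion. \qed

\end{document}
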